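# Shallow-Light Networks That Tolerate Edge Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every rooted, edge-weighted graph has a light subgraph that preserves all distances from the root to within a factor $1+\varepsilon$, even after any $f$ edges fail. Its weight is at most a constant times that of the cheapest subgraph that merely preserves connectivity under $2f$ failures. The constant depends only on $f$ and $\varepsilon$. For every fixed stretch, the best previous bound grew polynomially with the number of vertices, already for $f=1$.

The number $2f$ is best possible, and the constant must be exponential in $f$. If stretch $O(f)$ is acceptable, the constant can be reduced to $O(f)$. For fixed $f$ and $\varepsilon$ our algorithms run in polynomial time.

## 1 Introduction

A network that links sites to a server should be cheap, and it should give each site a short route to the server. When links are reliable these goals are compatible. Every graph has a *shallow-light tree*, in which distances from the root grow by a factor of at most $1+\varepsilon$ and whose weight is $O(1/\varepsilon)$ times that of a minimum spanning tree [1, 12]. Short routes thus cost only a constant factor more than connectivity.

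This paper asks whether the same is true when links can fail. Bodwin, Dinitz, Koranteng and Wang [7] recently studied the all-pairs version of the question and identified the right measure of the cost of connectivity. At constant stretch their weight bound is polynomial in the number of vertices, which is unavoidable when all pairs must be served. We show that with a single root the dependence on the number of vertices disappears.

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, positive edge weights $w$, and a root $r$. Parallel edges are allowed. We write $d_H(u,v)$ for distance in a subgraph $H$, and $H-F$ for $H$ with the edges of $F$ removed. Throughout, $f\ge1$ is an integer.

**Definition 1.** A spanning subgraph $H$ of $G$ is an *$(f,\alpha)$-network* if
$$d_{H-F}(r,v)\le \alpha\, d_{G-F}(r,v)$$
for every vertex $v$ and every set $F$ of at most $f$ edges. We call $\alpha$ the *stretch*.

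Such a network cannot be compared with a minimum spanning tree. In a triangle with one very heavy edge, for example, it must contain all three edges. Following [7], we use a different benchmark.

**Definition 2.** A spanning subgraph $Q$ is a *$g$-preserver* if $Q-F$ and $G-F$ have the same components whenever $|F|\le g$. The minimum weight of a $g$-preserver is denoted $\mathrm{opt}_g(G)$.

Thus $\mathrm{opt}_0(G)$ is the weight of a minimum spanning tree. If $G$ is $(g+1)$-edge-connected, then $\mathrm{opt}_g(G)$ is the minimum weight of a $(g+1)$-edge-connected spanning subgraph.

**Theorem 1 (Sections 3 and 4).** *For every $f\ge 1$ and $0<\varepsilon\le1$ there is a constant*
$$\beta=2^{O(f^3\log 2f)}\,\varepsilon^{-O(f^2)}$$
*such that every rooted graph $G$ has an $(f,1+\varepsilon)$-network of weight at most $\beta\,\mathrm{opt}_{2f}(G)$. Given any $2f$-preserver $Q$, such a network of weight at most $\beta\,w(Q)$ can be computed in time $\beta$ times a polynomial in the input length.*

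A preserver of at most twice the minimum weight can be found in polynomial time [10, 11], so $Q$ need not be supplied.

The benchmark cannot be lowered, and $\beta$ cannot be made polynomial in $f$:

**Theorem 2 (Section 5).** *Let $f\ge1$.*

*(a) For $\alpha\ge1$ and $n\ge4\alpha$ there is an $n$-vertex graph $G$ in which every $(f,\alpha)$-network weighs at least $\dfrac{n}{64\alpha^2f}\,\mathrm{opt}_{2f-1}(G)$.*

*(b) For $0<\varepsilon\le 1/5$ and $g\ge0$ there is a graph $G$ in which every $(f,1+\varepsilon)$-network weighs at least $\dfrac{2^f}{400(g+1)\varepsilon^2}\,\mathrm{opt}_{g}(G)$.*

Part (b) also shows that a single failure already makes the dependence on $1/\varepsilon$ at least quadratic. The exponential factor can be avoided by allowing more stretch:

**Theorem 3 (Section 6).** *Given a $2f$-preserver $Q$, an $(f,\,20f+16)$-network of weight at most $(20f+24)\,w(Q)$ can be computed in time polynomial in $f$ and the input length.*

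## 2 Related Work

Shallow-light trees originate with Awerbuch, Baratz and Peleg [1]. Khuller, Raghavachari and Young [12] obtained the optimal trade-off: for each $\alpha>1$, one can find in polynomial time a spanning tree with stretch $\alpha$ from the root and weight at most $1+2/(\alpha-1)$ times the minimum. We use this result with $\alpha=2$. From both papers we also take the technique of charging added paths to portions of a tour around a tree. Better constants are now known for Euclidean instances [14]. None of these structures tolerates failures.

Fault-tolerant single-source structures have mainly been measured by their number of edges. For one failure, stretch 3 is possible with $O(n)$ edges if an edge fails [16] and with $O(n\log n)$ edges if a vertex fails [3]. Bilò, Gualà, Leucci and Proietti obtained stretch $1+\varepsilon$ with $O(\varepsilon^{-2}n\log n)$ edges for one failure [5], and stretch $2f+1$ with $O(fn)$ edges for $f$ edge failures [6]. These structures contain a shortest-path tree, which alone can weigh $\Omega(n/f)$ times $\mathrm{opt}_{2f}(G)$. Our Lemma 3.2 and the use of $f+1$ forests in Section 6 adapt ideas from [6] and from connectivity certificates [15].

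Light fault-tolerant spanners are well understood in Euclidean and doubling metrics [13]. For general graphs the closest work is that of Bodwin et al. [7]. For each integer $k\ge1$ they construct a subgraph with all-pairs stretch $(1+\varepsilon)(2k-1)$ under $f$ edge failures and weight $O_\varepsilon(f^{1/2}n^{1/k})\,\mathrm{opt}_{2f}(G)$. As far as we know, this was also the best bound for a single root. It is linear in $n$ for stretch below 3, and it becomes independent of $n$ only at stretch $\Omega(\log n)$. Lemma 3.1 is their application of a packing theorem of Chekuri and Shepherd [9], and Theorem 2(a) is a single-root version of their lower bound.

Section 4 builds on two further ideas. One is to split a path into short parts and branch on the part containing a failure, as done by Bernstein [4] and by Chechik, Cohen, Fiat and Kaplan [8]. The other is to increase a flow by repeatedly crossing the minimum cut nearest the target, as done for reachability by Baswana, Choudhary and Roditty [2].

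## 3 The Algorithm

The algorithm is given $G$, $r$, $f$, $\varepsilon$ and a $2f$-preserver $Q$. Call $h(v)=d_G(r,v)$ the *height* of $v$. Using [12], fix a spanning tree $A$ with
$$d_A(r,v)\le 2h(v)\ \text{ for all } v,\qquad w(A)\le 3w(Q).$$
The output will contain $Q$ and $A$.

Each distance scale $D$ is treated separately. We cut a tour of a spanning tree into short segments and spend weight $O_{f,\varepsilon}(D)$ on routes to each segment. This is too little to buy a complete route for every failure set: on a long path, each edge may have its own expensive bypass. We therefore ask less of the routes. One of them must replace a *final portion* of the true shortest path, beginning either at the root or near a failed edge. The failed edges have at most $2f$ endpoints, so at most $2f+1$ such portions will make up a complete route.

### 3.1 A forest that survives.

We use the following theorem [9]. Suppose an Eulerian multigraph has disjoint vertex sets such that any two vertices of the same set are joined by $2k$ edge-disjoint paths. Then one can find in polynomial time $k$ edge-disjoint forests, in each of which every set lies within one component.

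**Lemma 3.1** ([7]). *One can find spanning forests $T_1,\dots,T_{2f+1}\subseteq Q$, possibly with isolated vertices, such that each edge of $Q$ lies in at most two of them, and the ends of each edge outside $Q$ are connected in all of them.*

*Proof.* Call two vertices equivalent if no $2f$ edges separate them in $Q$. The ends of an edge outside $Q$ are equivalent, because $Q$ is a $2f$-preserver. Double the edges of $Q$, and apply the theorem to the equivalence classes with $k=2f+1$. ∎

Any set of at most $f$ edges is therefore disjoint from one of these forests.

### 3.2 Cutting a tour into segments.

The number of scales is unbounded, so we cannot afford to charge every edge at every scale. Edges close to the root will be exempt.

For $\delta>0$, an edge $uv$ is *$\delta$-low* if $h(u)$, $h(v)$ and $w(uv)$ are all at most $\delta$. The *$\delta$-cost* of an edge is zero if it is $\delta$-low, and is its weight otherwise. We omit $\delta$ when it is clear. By induction along a walk,
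$$h(v)\le\max\{h(u),\delta\}+\gamma\quad\text{if $u$ and $v$ are joined by a walk of cost at most }\gamma. \tag{1}$$

The next lemma shows that the exemption causes only a small error.

**Lemma 3.2.** *Let $H\supseteq A$ and $|F|\le f$. If $H-F$ has a path of $\delta$-cost $\gamma$ from $u$ to $v$, then $d_{H-F}(u,v)\le\gamma+(5f+4)\delta$.*

*Proof.* Group the vertices of height at most $\delta$ by their components in $A-F$. There are at most $f+1$ groups. Two vertices in the same group are joined in $A-F$ by their tree path, which weighs at most $4\delta$.

Follow the given path. On meeting a group, jump through $A-F$ to the last vertex of the path in that group, and continue with the next edge. (A jump may be trivial.) There are at most $f+1$ jumps. Every low edge still used lies between two consecutive jumps, so at most $f$ are used. The total weight is at most $\gamma+4(f+1)\delta+f\delta$. ∎

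A *scale* is a number $D=2^i$, with $i$ an integer, such that $\min_e w(e)\le D<2w(Q)$. If $v\ne r$ is reachable from $r$ in $G-F$ and $|F|\le f$, then $v$ is also reachable in $Q-F$. Hence some scale satisfies
$$D/2<d_{G-F}(r,v)\le D. \tag{2}$$

Fix an integer $K\ge1$, and at scale $D$ put $\delta=D/K$. Let $S$ be a tree in $G$, and take a *tour* of $S$, that is, a closed walk traversing each edge twice. Cut the tour greedily into *segments*. A segment is extended as long as its cost stays at most $\delta$. The edge traversal that would exceed this limit is a *gap*, and the next segment begins at its far end. A segment may be a single vertex, and every vertex of $S$ lies in some segment.

A segment is *active* if it has a vertex of height at most $2D$. Let $n_D(S)$ be the number of active segments other than the last segment of the tour.

**Lemma 3.3.** $\ \sum_D D\,n_D(S)\le 2K(\log_2K+5)\,w(S)$.

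*Proof.* Consider a segment counted by $n_D(S)$, together with the gap after it. Their total cost exceeds $\delta$, so the sum of $\min\{w(e),\delta\}$ over their traversals of edges $e$ that are not low is at least $\delta$. By (1), each of these edges has an end of height at most $3D$. We can thus pay $D$ by charging $K\min\{w(e),\delta\}$ to each such traversal.

Fix one traversal of an edge $e$. Over the scales with $\delta<w(e)$, its charges are bounded by a geometric series with sum at most $2Kw(e)$.

Now suppose it is charged at a scale with $\delta\ge w(e)$, and let $h^*$ be the larger height of its two ends. Since $e$ is not low,
$$\delta<h^*\le3D+\delta\le4K\delta.$$
This holds for at most $\log_2K+3$ scales, each of which charges $Kw(e)$. Each edge is traversed twice, and the bound follows. ∎

### 3.3 Adding routes.

For a path $\pi$, let $\pi[u,v]$ be its subpath from $u$ to $v$. The following lemma is proved in Section 4.

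**Lemma 3.4.** *There is a number $N=2^{O(f^3\log2f)}K^{O(f^2)}$ with the following property. Given $X\subseteq V$ and $D=K\delta$, one can compute, in time $N$ times a polynomial, a subgraph $R=R(X,D)$ of weight at most $ND$ for which the statement below holds.*

*Let $|F|\le f$, and let $\pi$ be a simple path of weight at most $D$ in $G-F$ from $r$ to a vertex $y\in X\setminus\{r\}$. Then $\pi$ has a vertex $z\ne y$ such that*

1. *$z=r$, or $z$ is within distance $f\delta$ in $R-F$ of an end of an edge of $F$; and*
2. *$d_{R-F}(z,X)\le w(\pi[z,y])+(2f^2+2f+1)\delta$.*

Let $T$ be one of the forests of Lemma 3.1, and let $S$ be a spanning tree of $Q$ containing $T$. Each segment of the tour of $S$ yields three *pieces*: the segment itself, its first vertex, and its last vertex. For a piece $\tau$, let $X(\tau)$ be the set of vertices joined to a vertex of $\tau$ by a path in $T$ of cost at most $2f\delta$.

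The full algorithm is as follows.

```
Find-Network(G, r, Q, f, ε)
1  K ← ⌈102 f³/ε⌉;  H ← Q ∪ A
2  for each forest T of Lemma 3.1
3      extend T to a spanning tree S of Q
4      for each scale D
5          cut a tour of S, starting at r, into segments (δ = D/K)
6          for each piece τ of an active segment
7              H ← H ∪ R(X(τ), D)
8  return H
```

### 3.4 Analysis of the algorithm.

**Lemma 3.5.** *The weight of $H$ is $O(fNK\log 2K)\,w(Q)$.*

*Proof.* For one forest and one scale, line 7 adds weight at most $3(n_D(S)+1)ND$ in total. The scales sum to less than $4w(Q)$, and $w(S)\le w(Q)$. By Lemma 3.3,
$$w(H)\le 4w(Q)+3N(2f+1)\bigl(2K(\log_2K+5)+4\bigr)w(Q).$$
∎

We turn to the stretch. Fix $F$ with $|F|\le f$ and a vertex $v\neq r$ reachable in $G-F$. Let $\pi$ be a shortest path from $r$ to $v$ in $G-F$. Consider the iteration in which $T$ is disjoint from $F$ and $D$ satisfies (2). Let $\rho(x,y)$ be the least $\delta$-cost of a path from $x$ to $y$ in $H-F$, so that $\rho\le d_{H-F}$.

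Call a piece *intact* if it has no edge of $F$. Let $U$ be the set of vertices of intact pieces, whether or not their segments are active. Let $Z$ be the set of edges of segments that are not intact. The tour traverses each edge twice, so there are at most $2f$ such segments, and $Z$ has total cost at most $2f\delta$.

Both ends of a gap are one-vertex pieces, and so lie in $U$. Both ends of an edge of an intact segment also lie in $U$. Consequently,
$$\text{every edge of $S$ with an end outside $U$ belongs to $Z$.} \tag{3}$$

Call a component of $T$, and each of its vertices, *good* if the component meets $U$, and *bad* otherwise. The root is good, because it begins the tour.

**Lemma 3.6.** *For each vertex $y\ne r$ of $\pi$ there is a vertex $z$ strictly before $y$ on $\pi$ such that*

1. *$z=r$, or $z$ is within distance $f\delta$ in $H-F$ of an end of an edge of $F$; and*
2. *$\rho(z,y)\le w(\pi[z,y])+(2f^2+8f+2)\delta$.*

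*Proof.* Let $y'$ be the last good vertex of $\pi[r,y]$. Every edge of $\pi[y',y]$ has a bad end. If such an edge is not in $Q$, then by Lemma 3.1 both its ends lie in one bad component.

So $y'$ and $y$ are connected by the $Q$-edges of $\pi[y',y]$ together with the edges of the bad components. All these edges are in $H-F$, and by (3) the edges of bad components lie in $Z$. Taking a simple path among them gives
$$\rho(y',y)\le w(\pi[y',y])+2f\delta. \tag{4}$$
If $y'=r$, take $z=r$.

Otherwise, follow a path in $T$ from $y'$ until it first meets $U$, at a vertex $u$ of an intact piece $\tau$. By (3) this path costs at most $2f\delta$, so $y'\in X(\tau)$. By (1), $h(u)\le D+2f\delta\le2D$. Hence $\tau$ comes from an active segment, and $H$ contains $R(X(\tau),D)$.

Apply Lemma 3.4 to $\pi[r,y']$. It gives a vertex $z$ strictly before $y'$ that satisfies the first claim, and a vertex $x\in X(\tau)$ with
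$$\rho(z,x)\le w(\pi[z,y'])+(2f^2+2f+1)\delta.$$
Both $T$ and $\tau$ lie in $H-F$, so $\rho(x,y')\le(4f+1)\delta$. Adding these two bounds to (4) proves the second claim. ∎

**Lemma 3.7.** $\ d_{H-F}(r,v)\le(1+\varepsilon)\,d_{G-F}(r,v)$.

*Proof.* We move backward along $\pi$, starting at $y_0=v$. Given $y_i\ne r$, let $z_i$ be the vertex that Lemma 3.6 supplies for $y_i$.

If $z_i=r$, put $y_{i+1}=r$. Otherwise $z_i$ is within distance $f\delta$ in $H-F$ of an end $s_i$ of a failed edge. In this case let $y_{i+1}$ be the *first* vertex of $\pi$ within that distance of $s_i$. In both cases $y_{i+1}$ is no later than $z_i$, and $\rho(y_{i+1},z_i)\le2f\delta$.

The vertices $y_i$ move strictly backward, and $s_i$ determines $y_{i+1}$. Hence the $s_i$ are distinct, and we reach $r$ within $2f+1$ steps. The subpaths $\pi[z_i,y_i]$ are edge-disjoint, so
$$\rho(r,v)\le w(\pi)+(2f+1)(2f^2+10f+2)\delta\le w(\pi)+42f^3\delta.$$
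By Lemma 3.2, $d_{H-F}(r,v)\le w(\pi)+51f^3\delta$. Finally, (2) gives $\delta<2w(\pi)/K\le\varepsilon\,w(\pi)/(51f^3)$. ∎

The number of scales is polynomial in the input length, and each tour has $O(n)$ pieces. Since $K=O(f^3/\varepsilon)$, Lemmas 3.5 and 3.7 give Theorem 1 once Lemma 3.4 is proved.

## 4 Finding the Routes

We first prove a version of Lemma 3.4 that ignores lengths. We then apply it to layered digraphs in which every path has about the right length.

### 4.1 Routes without lengths.

The following lemma is a variant of the argument of [2].

**Lemma 4.1.** *Let $s\ne t$ be nodes of a directed multigraph, and let $k\ge1$. In time $(k+2)!$ times a polynomial, one can find a family $\mathcal L$ of at most $2(k+2)!$ paths ending at $t$ with the following property. If $B$ is a set of at most $k$ arcs and $P$ is an $s$–$t$ path avoiding $B$, then some path of $\mathcal L$ avoids $B$ and starts at a node of $P$ other than $t$.*

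*Proof.* Call a sequence $z_1,\dots,z_j$ of nodes other than $t$ *linked* if there are arc-disjoint paths $L_1,\dots,L_j$, with $L_i$ going from $z_i$ to $t$. Nodes may be repeated. We process linked sequences recursively, starting with the empty one.

To process a sequence, find such paths and put them in $\mathcal L$. If $j=k+1$, stop. Otherwise form the residual graph by reversing the arcs of these paths, and let $Y$ be the set of nodes that can reach $t$ in it. Appending any $z\in Y\setminus\{t\}$ gives a linked sequence, by flow augmentation. There are two cases.

- If $s\in Y$, append $s$ and recurse.
- If $s\notin Y$, consider each arc $uz$ of the original graph that enters $Y$. If $z=t$, put this one-arc path in $\mathcal L$. Otherwise append $z$ and recurse.

No residual arc enters $Y$. Hence every original arc entering $Y$ lies on some $L_i$, and no $L_i$ leaves $Y$. It follows that at most $j$ arcs enter $Y$. So at most $k!$ sequences of each length $0,\dots,k+1$ are processed. Each contributes at most $2(k+1)$ paths, which gives the size bound.

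Now let $B$ and $P$ be given, and take a longest processed sequence all of whose nodes lie on $P$. If its length is $k+1$, then one of its $k+1$ disjoint paths avoids $B$.

Otherwise, maximality gives $s\notin Y$. Since $t\in Y$, some arc $uz$ of $P$ enters $Y$, and maximality gives $z=t$. This arc is the required path. ∎

### 4.2 The search.

Split any path of weight at most $D$ into *windows*, as follows. Repeatedly remove the longest prefix of weight at most $\delta$, or the first edge alone if that edge is heavier than $\delta$. Two consecutive windows together weigh more than $\delta$, so there are at most $2K$ windows.

The search maintains a subgraph $W$, the union of the windows that it has guessed to contain failures. A *profile* is a sequence $\ell=(\ell_0,\dots,\ell_m)$ with $0\le m\le2f$ and each $\ell_i\in\{0,\delta,\dots,K\delta\}$. The digraph $\Gamma(W,\ell)$ is defined as follows.

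- Layer $0$ is the single node $s=(r,0)$. For $1\le i\le m$, layer $i$ has a node $(u,i)$ for each vertex $u$ of $W$. There is also a sink $t$.
- Each of the layers $1,\dots,m$ contains two opposite arcs for each edge of $W$.
- For $0\le i<m$, there is an arc from $(u,i)$ to $(u',i+1)$ if $d_{G-W}(u,u')\le\ell_i$. There is an arc from $(u,m)$ to $t$ if $d_{G-W}(u,X)\le\ell_m$.

Here $G-W$ is $G$ with the edges of $W$ removed. Arcs of the third kind are *links*. Each link is represented by a fixed shortest path in $G-W$, which weighs at most $D$.

We obtain $R$ by starting with no edges and calling `Search(∅, 0)`.

```
Search(W, j)
1  for each profile ℓ
2      apply Lemma 4.1 to Γ(W, ℓ) with k = 4f²
3      for each link on a path of the resulting family
4          add the path p representing the link to R
5          if j < f then
6              for each window ω of p do Search(W ∪ ω, j + 1)
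```

Apart from its recursive calls, one call executes line 4 at most
$$M=(2f+1)(K+1)^{2f+1}\cdot2(4f^2+2)!\cdot(2f+1)$$
times, and it makes at most $2KM$ recursive calls. So $R$ is a union of at most $N=(2KM)^{f+1}$ paths, each of weight at most $D$. This gives the weight and time bounds of Lemma 3.4. Note that $W\subseteq R$ in every call.

### 4.3 Proof of Lemma 3.4.

Let $F$, $\pi$ and $y$ be as in the lemma. Say that a call is *correct* if each of its $j$ windows contains an edge of $F$. The first call is correct. Fix a correct call `Search(W, j)` with $j$ as large as possible.

Its windows are edge-disjoint, so $W$ contains at least $j$ edges of $F$. A window heavier than $\delta$ is a single edge, and that edge is in $F$. Therefore $W-F$ has total weight at most $f\delta$. Also, $W$ has at most $f$ components, each containing an edge of $F$. Therefore $W-F$ has at most $2f$ components, each containing an end of an edge of $F$.

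We now decompose $\pi$. Put $b_0=r$. If $\pi$ uses an edge of $W$ after $b_{i-1}$, make the following definitions:

- $a_i$ is the tail of the first such edge;
- $I_i$ is the component of $W-F$ containing that edge;
- $b_i$ is the head of the last edge of $\pi$ in $I_i$.

The components $I_i$ are distinct, so the process stops after $m\le2f$ steps. Put $a_{m+1}=y$. The subpaths $\pi[b_i,a_{i+1}]$, for $0\le i\le m$, use no edge of $W$. Let $\ell_i$ be the weight of $\pi[b_i,a_{i+1}]$, rounded up to a multiple of $\delta$. Then $\ell$ is a profile.

The digraph $\Gamma(W,\ell)$ has an $s$–$t$ path $P$ that enters each layer $i\ge1$ at $(a_i,i)$, moves within the copy of $I_i$, and leaves from $(b_i,i)$. Let $B$ be the set of arcs inside layers that are copies of edges of $F$. Then $|B|\le2fm\le4f^2$, and $P$ avoids $B$. By Lemma 4.1, line 2 produces a path $L$ that avoids $B$ and goes from a node $(u,i)$ of $P$ to $t$.

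We claim that the paths representing the links of $L$ avoid $F$. Suppose one of them contains an edge of $F$. This edge is not in $W$, so $j<f$. Line 6 then makes a correct call with $j+1$ windows, contrary to the choice of $j$.

Let $z=r$ if $i=0$, and let $z=a_i$ otherwise. In both cases $z$ is the tail of an edge of $\pi$, so $z\ne y$. If $i\ge1$, then $z$ lies in $I_i$, which weighs at most $f\delta$ and contains an end of an edge of $F$. This proves the first claim of the lemma.

For the second claim, follow $L$. In each layer other than layer $0$, it stays within one component of $W-F$, because it avoids $B$. If $i\ge1$, its component in layer $i$ is $I_i$, which contains $z$. Starting from $z$, we can therefore cross each layer by a path in $W-F$ of weight at most $f\delta$, and cross each link by its representing path. All these paths lie in $R-F$, so
$$d_{R-F}(z,X)\le mf\delta+\sum_{q=i}^m\ell_q\le2f^2\delta+w(\pi[z,y])+(2f+1)\delta.$$
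This proves Lemma 3.4, and with it Theorem 1. ∎

## 5 Lower Bounds

### 5.1 The benchmark $2f$ is optimal.

*Proof of Theorem 2(a).* Arrange vertices $r=v_0,v_1,\dots,v_{n-1}$ in a ring, and join each consecutive pair by $f$ parallel edges of weight 1. Let $b=\lfloor n/(4\alpha)\rfloor\ge n/(8\alpha)$. For $0\le i<b$, add an extra edge $e_i$ of weight $b$ between $v_i$ and $v_{i+1}$. The ring edges form a $2f$-edge-connected spanning subgraph, so $\mathrm{opt}_{2f-1}(G)\le fn$.

Fix $i<b$, and let the $f$ ring edges between $v_i$ and $v_{i+1}$ fail. The distance from $r$ to $v_{i+1}$ is then at most $i+b<n/(2\alpha)$. A route that does not use $e_i$ must go around the ring the other way, and so weighs at least $n-b\ge3n/4$.

Hence every $(f,\alpha)$-network contains all the edges $e_i$. Its weight is at least $b^2\ge n^2/(64\alpha^2)$. ∎

### 5.2 The dependence on $f$ and $\varepsilon$.

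The construction combines two known devices: a path with branches of decreasing length [17], and a binary tree in which the failures single out one leaf [2].

*Proof of Theorem 2(b).* Let $k=\lfloor1/(5\varepsilon)\rfloor\ge1/(10\varepsilon)$. We first build a tree $J$. It has a path $r=p_0,p_1,\dots,p_k$ of edges of weight 1. For $1\le i\le k$, an edge of weight $2(k-i)+1$ joins $p_i$ to the root of a complete binary tree $J_i$ of depth $f-1$, whose edges weigh $k/f$.

Call the $2^{f-1}$ deepest vertices of $J_i$ its *outlets*. Their distance from $r$ in $J$ is
$$\lambda_i=2k+1-i+(f-1)k/f\le3k.$$

Let $q=5k\,|V(J)|$, and add *targets* $x_1,\dots,x_q$. Join every outlet to every target by an edge of weight $k$.

Finally, add $g+1$ parallel copies of the following spanning tree. It consists of a path $x_1,\dots,x_q$ of edges of weight 1, together with edges of weight $5k$ from $r$ to $x_1$ and from $r$ to each other vertex of $J$. These copies form a $g$-preserver, so $\mathrm{opt}_g(G)\le2(g+1)q$.

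Fix an outlet $o$ of $J_i$ and a target $x$. Let $F$ consist of the $f-1$ edges of $J_i$ that branch off the path to $o$, together with $p_ip_{i+1}$ if $i<k$. Then $d_{G-F}(r,x)\le\lambda_i+k\le4k$.

Consider a path from $r$ to $x$ in $G-F$ that does not use the edge $ox$. We claim that it weighs at least $\lambda_i+k+1$. This is clear if it uses an edge of weight $5k$. Otherwise it stays in $J-F$ until it first moves from an outlet $o'$ to a target $x'$. If $o'\ne o$, then $o'$ lies in some $J_j$ with $j<i$, and $\lambda_j\ge\lambda_i+1$. If $o'=o$, then $x'\ne x$, and the next edge weighs at least 1. This proves the claim.

Omitting $ox$ thus forces stretch at least $1+1/(4k)>1+\varepsilon$. So every $(f,1+\varepsilon)$-network contains all edges between outlets and targets, and these weigh $2^{f-1}k^2q$. Dividing by $2(g+1)q$ gives the bound. ∎

## 6 Weight Linear in the Number of Failures

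For stretch $O(f)$, it is enough at each scale to preserve connectivity through low edges. The search of Section 4 is then unnecessary.

*Proof of Theorem 3.* Start with $H=Q\cup A$, and take $K=1$, so that $\delta=D$. Do the following for each forest $T$ of Lemma 3.1 and each scale $D$.

1. Cut a tour of each component of $T$ into segments, and assign each vertex to one segment containing it.
2. Form a multigraph on the active segments. For each $D$-low edge $uv\notin Q$, it has an edge between the segments assigned to $u$ and $v$.
3. Remove a maximal forest from this multigraph $f+1$ times in succession, and add the corresponding edges of $G$ to $H$.

We first bound the weight. By Lemma 3.1, each edge of the multigraph joins segments of the same component $C$ of $T$. Each removed forest therefore has at most $\sum_C n_D(C)$ edges, each of weight at most $D$. By Lemma 3.3, the weight added for $T$ over all scales is at most $10(f+1)w(T)$. Since $\sum_jw(T_j)\le2w(Q)$, we get $w(H)\le(20f+24)\,w(Q)$.

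For the stretch, choose $F$, $v$, $\pi$, $T$ and $D$ as in Section 3.4. Every edge of $\pi$ is $D$-low. Consider an edge $uu'$ of $\pi$ that is not in $H$. By maximality, each of the $f+1$ removed forests connects the segments assigned to $u$ and $u'$, and one of these forests avoids $F$.

Each segment on the connecting path lies in $T$, and so avoids $F$. It also has a vertex of height at most $D$, so by (1) all its edges are $2D$-low. Hence $u$ and $u'$ are joined in $H-F$ by $2D$-low edges.

It follows that $H-F$ has a path from $r$ to $v$ of $2D$-cost zero. By Lemma 3.2 and (2),
$$d_{H-F}(r,v)\le(5f+4)\cdot2D<(20f+16)\,d_{G-F}(r,v).$$
∎

## 7 Conclusions

Keeping every site on a nearly shortest route to the root under $f$ edge failures costs only a constant factor more than preserving connectivity under $2f$ failures. The statement is false with $2f-1$ in place of $2f$.

We have not determined the constant, and several questions remain.

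- The upper bound is $2^{O(f^3\log2f)}\varepsilon^{-O(f^2)}$, and the lower bound is $\Omega(2^f/(f\varepsilon^2))$. Is $2^{O(f)}\varepsilon^{-O(1)}$ achievable?
- What is the least stretch for which the weight ratio is polynomial in $f$?
- Does Theorem 1 have an analogue for vertex failures? Lemma 3.7 relies on a failed edge having only two ends, whereas a failed vertex may have many neighbors.
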